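\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,right=3cm,left=3cm,bottom=2.5cm]{geometry}
\allowdisplaybreaks[4]

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\txi}{\tilde\xi}

\begin{document}

\title{Dimension-free Pythagoras inequalities\\ for products of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Andrea and Martinetti bounded Connes' distance between product states by the sum of the distances in the factors. For $n$ factors this can exceed the Pythagorean value by a factor $\sqrt n$. We prove a stronger bound for arbitrary spectral triples and product states, and show that it is optimal up to an absolute constant, for all $n$ and all values of its parameters. For characters, in particular for pure states of commutative algebras, the factor $\sqrt n$ is replaced by $\sqrt{4+\pi}$ for every $n$, and $\sqrt2$ by $(1+\sqrt3)/2$ for $n=2$. For pure states of matrix algebras the factor $\sqrt n$ is optimal. A three-point space shows that Pythagoras equality can fail even for characters.
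\end{abstract}

\section{Introduction}\label{sec:intro}

In a Riemannian product of $n$ manifolds, the distance $d$ between two points is recovered from the distances $d_i$ between their components by Pythagoras theorem, $d^2=d_1^2+\dots+d_n^2$. Both sides make sense in noncommutative geometry, where manifolds become spectral triples, points become states, and the geodesic distance becomes the spectral distance of Connes \cite{Con89}. The main theorem of D'Andrea and Martinetti \cite[Thm.~5]{DM13}, iterated, says that for product states
\begin{equation}\label{eq:old}
\Big(\sum\nolimits_i d_i^2\Big)^{1/2}\leq d\leq \sum\nolimits_i d_i\leq\sqrt n\,\Big(\sum\nolimits_i d_i^2\Big)^{1/2},
\end{equation}
where the lower bound requires the triples to be unital. They also showed, with mixed states on $\R\times\R$, that for $n=2$ the constant $\sqrt2$ cannot be lowered.

Equality on the left is known in special cases. These include pure states of a manifold times the two-point space \cite{MW02}, translated states of the Moyal plane times the two-point space \cite{MT13}, and pure states of products of finite metric spaces with their canonical triples \cite{DA16}. D'Andrea asked in \cite[\S1]{DA16} whether equality holds for pure states, or at least for characters, of arbitrary unital triples. Kaad \cite{Kaa23} studied the topology that the distance of a product induces on the whole state space. To our knowledge, no upper bound better than \eqref{eq:old} was known for general spectral triples, even for characters.

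We improve the upper bound by means of one more number for each factor, the \emph{spread} $\rho_i$ of the two states (\S\ref{sec:basics}). It lies between $d_i$ and the diameter of the state space. On a closed manifold it is the diameter of the union of the two supports. For arbitrary triples and product states we prove
\begin{equation}\label{eq:new}
d\leq\sum_{i\in I}d_i+15\Big(\sum_{i\notin I}d_i\rho_i\Big)^{1/2}
\qquad\text{for every }I\subset\{1,\dots,n\}.
\end{equation}
Taking $I=\{1,\dots,n\}$ gives back \eqref{eq:old}. With the best choice of $I$, \eqref{eq:new} is optimal within a factor $24$, whatever $n$, $d_i$ and $\rho_i$ are. For two factors with finite spreads and $d_1d_2>0$, we also show that $d$ stays below $d_1+d_2$ by an explicit amount.

For characters one has $\rho_i=d_i$, so that Pythagoras theorem holds up to a constant independent of the number of factors. In this case we obtain better constants:
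\begin{equation}\label{eq:char}
d\leq\sqrt{4+\pi}\,\Big(\sum\nolimits_i d_i^2\Big)^{1/2},
\qquad\text{and}\qquad
d\leq\frac{1+\sqrt3}{2}\sqrt{d_1^2+d_2^2}\quad\text{if }n=2 .
\end{equation}
Both parts of D'Andrea's question have a negative answer, but the failures are of different sizes. For pure states the optimal constant is $\sqrt n$, as for mixed states. For characters it is bounded by \eqref{eq:char}, and it is at least $3/\sqrt8>1.06$. We do not determine its exact value.

On manifolds, \eqref{eq:new} follows by running optimal transport plans independently in the factors. A general spectral triple has no such plans: its distance need not be the Wasserstein distance of a metric on pure states (see \cite{Mar18}). We start instead from the dual description of the distance by minimal flows \cite{DM21}, and move the factors simultaneously, in the spirit of the Benamou--Brenier formula \cite{BB00} and its noncommutative versions \cite{CM14,Wir21}. The difficulty is that a flow can be used in this way only by a state that dominates the density of the flow. The Leibniz rule provides a second flow which produces that density, and an iteration closes the argument.

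Definitions are collected in \S\ref{sec:def}. In \S\ref{sec:matrix} we use matrix algebras to find out how good an upper bound can be. The main theorem is stated and proved in \S\ref{sec:main}, and \S\ref{sec:three} contains the counterexample for characters.

\section{Spectral distance and spread}\label{sec:def}

\subsection{Basic notions}\label{sec:basics}

A spectral triple $(\A,\HH,D)$ consists of a $*$-algebra $\A\subset\B(\HH)$ and a self-adjoint operator $D$ such that each $a\in\A$ preserves the domain of $D$, $[D,a]$ is bounded and $a(1+D^2)^{-1/2}$ is compact. It is \emph{unital} if $1\in\A$, and \emph{even} if a self-adjoint unitary $\gamma$ commutes with $\A$ and anticommutes with $D$. Inner products are linear in the second variable. We write
$$
\partial a=\ii[D,a],\qquad L(a)=\|\partial a\| ,
$$
so that $\partial$ is a derivation commuting with the involution. States of $\A$ are states of its norm closure $\bar\A$, and \emph{characters} are multiplicative states. The spectral distance is
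$$
d(\varphi,\varphi')=\sup\big\{\varphi'(a)-\varphi(a):\ a=a^*\in\A,\ L(a)\leq1\big\}.
$$
Let $\Pi$ be the direct sum of the GNS representations of $\varphi$ and $\varphi'$. We define the \emph{spread} of the pair as
$$
\rho(\varphi,\varphi')=\sup\big\{\operatorname{diam}\operatorname{spec}\Pi(a):\ a=a^*\in\A,\ L(a)\leq1\big\}.
$$
This is the diameter, for $d$, of the set of vector states of $\Pi$. Hence $d(\varphi,\varphi')\leq\rho(\varphi,\varphi')$, and the spread is at most the diameter of the state space. For two characters, $\Pi(a)=\operatorname{diag}(\varphi(a),\varphi'(a))$ and the spread equals the distance.

\subsection{Products of $n$ spectral triples}

Let $(\A_i,\HH_i,D_i)$, $1\leq i\leq n$, be spectral triples, the first $n-1$ being even. Their product has as algebra the algebraic tensor product $\A=\bigotimes\A_i$, acting on $\HH=\bigotimes\HH_i$, and
$$
D=\sum\nolimits_i\Gamma_iD_i,\qquad \Gamma_i=\gamma_1\cdots\gamma_{i-1},
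$$
where each operator acts on its own factor. If $\partial_i$ denotes the derivation of the $i$-th factor, then $\partial a=\sum_i\Gamma_i\,\partial_ia$. Throughout,
$$
\varphi=\varphi_1\otimes\dots\otimes\varphi_n,\qquad \varphi'=\varphi'_1\otimes\dots\otimes\varphi'_n
$$
are product states, and we abbreviate $d=d(\varphi,\varphi')$, $d_i=d(\varphi_i,\varphi_i')$ and $\rho_i=\rho(\varphi_i,\varphi_i')$.

\section{Products of matrix algebras}\label{sec:matrix}

Given numbers $0<d_i\leq\rho_i<\infty$, let $B_1,\dots,B_n$ be independent random variables, with $B_i=1$ with probability $d_i/\rho_i$ and $B_i=0$ otherwise. Put
\begin{equation}\label{eq:M}
M=\E\Big(\sum\nolimits_iB_i\rho_i^2\Big)^{1/2}.
\end{equation}
This is the Wasserstein distance in $\R^n$ between $\delta_0$ and the law of $(B_1\rho_1,\dots,B_n\rho_n)$, a configuration used for $n=2$ in \cite[Prop.~4]{DM13}. We show that it can be imitated by pure states.

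\begin{prop}\label{prop:matrix}
For any numbers $0<d_i\leq\rho_i<\infty$, there is a sequence of products of $n$ unital even spectral triples on full matrix algebras, with pure product states $\varphi,\varphi'$, such that the distances and spreads in the factors converge to $d_i$ and $\rho_i$, and $\liminf d(\varphi,\varphi')\geq M$.
\end{prop}

\begin{proof}
We describe one factor and omit its index. Let $\lambda=d/\rho$. Let $\A=M_{N+1}(\C)$, with matrix units $E_{jk}$ relative to a basis $e_0,\dots,e_N$ of $\C^{N+1}$. It acts on $N+1$ copies of $\C^{N+1}\otimes\C^2$, and we set $\gamma=1\otimes\sigma_3$ and $D=\bigoplus_{k=0}^NT_k\otimes\sigma_1$, where $\sigma_1,\sigma_3$ are Pauli matrices and
$$
T_0=N^3\sum\nolimits_j jE_{jj},\qquad T_k=\frac N\rho\,(E_{k-1,k}+E_{k,k-1})\quad(1\leq k\leq N).
$$
The two states are given by the unit vectors $e_0$ and $\sqrt{1-\lambda}\,e_0+\sqrt\lambda\,e_N$.

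Let $a=a^*$ and $L(a)\leq1$. Commutation with $T_0$ gives $|a_{jk}|\leq N^{-3}$ for $j\neq k$, so the off-diagonal part of $a$ has norm at most $N^{-2}$. Commutation with $T_k$ then gives $|a_{kk}-a_{k-1,k-1}|\leq\rho/N+2N^{-2}$. Thus the spread is at most $\rho+O(1/N)$, and the distance at most $\lambda\rho+O(1/N)$. The matrix $\operatorname{diag}(k\rho/N)$ shows that they are at least $\rho$ and $\lambda\rho$.

In the product, fix $\epsilon>0$ and let $F(u)=(\epsilon^2+|u|^2)^{1/2}$ for $u\in\R^n$. Let $a$ be the diagonal element with entries $F(k_1\rho_1/N,\dots,k_n\rho_n/N)$. Then $\varphi'(a)-\varphi(a)\geq M-\epsilon$.

To estimate $L(a)$, decompose each $\HH_i$ into \emph{edges}, namely $\operatorname{span}(e_{k-1},e_k)\otimes\C^2$ in the $k$-th copy for $k\geq1$, and the remaining subspaces $\C e_j\otimes\C^2$. All of these are invariant under $D_i$, $\gamma_i$ and diagonal matrices. Consider a tensor product of such subspaces, and let $u$ be one of the grid points occurring in it. If the $i$-th subspace is not an edge, $\partial_ia$ vanishes there. If it is an edge, then
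$$
\partial_ia=\frac{\partial F}{\partial u_i}(u)\,U_i+O(1/N),\qquad U_i=\ii(E_{k-1,k}-E_{k,k-1})\otimes\sigma_1 .
$$
The error is uniform, since $F$ has bounded second derivatives. The operators $\Gamma_iU_i$ are anticommuting self-adjoint unitaries on this subspace, and $|\nabla F|\leq1$. Hence $L(a)\leq1+O(1/N)$. Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{cor}\label{cor:pure}
The constant $\sqrt n$ in \eqref{eq:old} is optimal for pure states of finite-dimensional unital spectral triples.
\end{cor}

\begin{proof}
Keeping only the events where exactly one $B_i$ equals $1$, we get $M\geq\sum_id_i\prod_{j\neq i}(1-d_j/\rho_j)$. Take all $d_i=1$ and let all $\rho_i\to\infty$.
\end{proof}

Thus purity alone gives no improvement of \eqref{eq:old}, and no bound that is continuous in the $d_i$ and $\rho_i$ can be smaller than $M$.

\section{Upper bounds for products of spectral triples}\label{sec:main}

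In this section the triples need not be unital. We use the convention $0\cdot\infty=0$.

\begin{thm}\label{thm}
For any product of $n$ spectral triples and any product states $\varphi,\varphi'$:
\begin{itemize}
\item[i)] For every $I\subset\{1,\dots,n\}$,
$$
d\leq\sum_{i\in I}d_i+15\Big(\sum_{i\notin I}d_i\rho_i\Big)^{1/2}.
$$
\item[ii)] If $n=2$ and $\rho=\max(\rho_1,\rho_2)$ is finite and non-zero,
$$
d\leq d_1+d_2-\frac{(d_1d_2)^2}{47\rho^3}.
$$
\item[iii)] If all $\varphi_i,\varphi_i'$ are characters, then $d\leq\sqrt{4+\pi}\,\big(\sum_id_i^2\big)^{1/2}$. If moreover $n=2$, then $d\leq\frac{1+\sqrt3}{2}\sqrt{d_1^2+d_2^2}$.
\end{itemize}
\end{thm}

Point (i) matches Prop.~\ref{prop:matrix} up to a constant. The comparison is an elementary inequality of Rosenthal type (cf.~\cite{JS89}).

\begin{cor}\label{cor:M}
If $0<d_i\leq\rho_i<\infty$ for all $i$, and $M$ is given by \eqref{eq:M}, then for a suitable $I$ the bound in (i) is at most $24M$. In particular $d\leq24M$.
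\end{cor}

\begin{proof}
Let $Z=\sum_iB_i\rho_i^2$ and $Z_i=Z-B_i\rho_i^2$. Write $\sqrt Z=Z/\sqrt Z$ where $Z>0$. By independence, and then by Jensen's inequality,
$$
M=\sum_id_i\rho_i\,\E\frac1{\sqrt{\rho_i^2+Z_i}}\geq\sum_id_i\rho_i\,\E\frac1{\rho_i+\sqrt{Z}}\geq\sum_i\frac{d_i\rho_i}{\rho_i+M}.
$$
For $I=\{i:\rho_i>M\}$ this gives $\sum_{i\in I}d_i\leq2M$ and $\sum_{i\notin I}d_i\rho_i\leq2M^2$. Finally, $2+15\sqrt2<24$.
\end{proof}

\subsection{Flows in a single spectral triple}

The compactness condition plays no role in the proof. We may therefore replace each $\A_i$ by the closure of $\A_i+\C1$ in the norm $\|a\|+L(a)$. States and their GNS representations extend unitally, and characters remain characters. The numbers $d_i$ and $\rho_i$ do not change, and $d$ can only increase. So from now on each factor is a unital Banach $*$-algebra for this norm.

In this subsection $(\A,\HH,D)$ is one such factor. We need two standard facts of functional calculus.

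\begin{lemma}\label{lem:calc}
Let $a=a^*\in\A$.
\begin{itemize}
\item[a)] For $N>0$, the operators $R=(1-\ii a/N)^{-1}$ and $h=a(1+a^2/N^2)^{-1}$ belong to $\A$, and $\partial h=\frac12(R\,\partial a\,R+R^*\,\partial a\,R^*)$. In particular $L(h)\leq L(a)$.
\item[b)] For $\rho>0$ there is a continuous function $q:\R\to[-\rho,\rho]$, independent of $a$, such that $q(s)=s$ for $|s|\leq\rho/2$, $q(a)\in\A$ and $L(q(a))\leq2L(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $e^{\ii ta}\in\A$ and $\partial e^{\ii ta}=\ii t\int_0^1e^{\ii uta}\,\partial a\,e^{\ii(1-u)ta}\,\de u$, so that $L(e^{\ii ta})\leq|t|L(a)$. Hence $R=\int_0^\infty e^{-t}e^{\ii ta/N}\de t$ belongs to $\A$. Point (a) follows from $\partial R=\ii N^{-1}R\,\partial a\,R$ and $h=N(R-R^*)/2\ii$.

For (b), the tent function $v_r(s)=\max(1-|s|/r,0)$ is the Fourier transform of a probability measure. Put $q(0)=0$ and $q'=\frac32v_{3\rho/2}-\frac12v_{\rho/2}$. Then $q'\geq0$, $q'=1$ on $[-\rho/2,\rho/2]$, and $q(\pm\infty)=\pm\rho$. Moreover $q(a)=\int(\ii t)^{-1}(e^{\ii ta}-1)\,\de\nu(t)$ for a measure $\nu$ of total variation at most $2$.
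\end{proof}

The next lemma is the heart of the proof. Its point (a) is a version of the dual formula of \cite{DM21}: the vectors $\xi,\txi$ describe a minimal flow, whose density is the functional $\inner{\xi,\,\cdot\,\xi}$. The other points control this density.

\begin{lemma}\label{lem:flow}
Let $\Pi$ be a unital representation of $\bar\A$ on $\KK$, and let $0<\rho<\infty$ satisfy $\operatorname{diam}\operatorname{spec}\Pi(a)\leq\rho L(a)$ for all $a=a^*\in\A$. Let $S$ be a self-adjoint trace class operator on $\KK$ with $\tr S=0$, and put
$$
\sigma(a)=\tr(S\Pi(a)),\qquad\delta=\sup\{\sigma(a):a=a^*\in\A,\ L(a)\leq1\}.
$$
There are vectors $\xi,\txi,\eta$ in a unital representation of $\B(\HH)$, whose symbol we omit, and a self-adjoint $G\in\Pi(\A)''$, such that for all $a\in\A$:
\begin{itemize}
\item[a)] $\|\xi\|^2=\|\txi\|^2=\delta$ and $\sigma(a)=\inner{\xi,\partial a\,\txi}$;
\item[b)] $\tr(S\Pi(a)G)=\inner{\xi,a\xi}+\inner{\xi,\partial a\,\eta}$, and in particular $\tr(SG)=\delta$;
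\item[c)] $\|G\|\leq\rho/2$ and $\|\eta\|^2\leq\min\{6\delta\rho^2,\ \|S\|_1\rho^3/8\}$;
\item[d)] $|\re\tr(S\Pi(a)G)|\leq4\delta\rho$ if $a=a^*$, $L(a)\leq1$ and $\|\Pi(a)\|\leq\rho/2$;
\item[e)] if $\Pi$ is a sum of two characters and $S=\operatorname{diag}(-1,1)$, then $G=\frac\delta2S$ and $\inner{\txi,\eta}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\delta\leq\|S\|_1\rho/2$ is finite. If $\delta=0$, then $\sigma=0$, and we take $\xi,\txi,\eta,G$ equal to zero. Assume $\delta>0$.

The map $\partial a\mapsto\sigma(a)$, for $a=a^*$, is well defined and has norm $\delta$. By the Hahn--Banach theorem it extends to a hermitian functional on $\B(\HH)$ of norm $\delta$. Write this functional as $\omega_+-\omega_-$, with $\omega_\pm\geq0$ and $\|\omega_+\|+\|\omega_-\|=\delta$. In the sum of the two GNS representations let $\xi=\xi_+\oplus\xi_-$ be the sum of the GNS vectors, and let $\txi=\varepsilon\xi$, where $\varepsilon=1\oplus(-1)$. This proves (a). Observe that $\varepsilon$ commutes with the representation.

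For each integer $N\geq1$ choose $f_N=f_N^*$ with $L(f_N)\leq1$ and $\sigma(f_N)\geq\delta-N^{-3}$. After adding a constant, the extreme points of the spectrum of $\Pi(f_N)$ are opposite, so that $\|\Pi(f_N)\|\leq\rho/2$. Put
$$
h_N=f_N(1+f_N^2/N^2)^{-1}.
$$
Then $L(h_N)\leq1$ and $\|\Pi(h_N)\|\leq\rho/2$. Since $N^2(f_N-h_N)=f_N^3(1+f_N^2/N^2)^{-1}$, we have
\begin{equation}\label{eq:deficit}
0\leq N^2\big(\delta-\sigma(h_N)\big)\leq\sigma(f_N^3)+o(1).
\end{equation}
Clearly $\sigma(f_N^3)\leq\|S\|_1\rho^3/8$. With $q$ as in Lemma \ref{lem:calc} we have $\Pi(q(f_N))=\Pi(f_N)$, so also
$$
\sigma(f_N^3)=\sigma(q(f_N)^3)\leq\delta L(q(f_N)^3)\leq6\delta\rho^2 .
$$
In particular $\sigma(h_N)\to\delta$, and therefore
\begin{equation}\label{eq:eigen}
\|\partial h_N\,\txi-\xi\|^2\leq2\delta-2\sigma(h_N)\longrightarrow0 .
\end{equation}

Let $R=(1-\ii f_N/N)^{-1}$. The four vectors $R\xi$, $R^*\xi$, $R\txi$, $R^*\txi$ have the same norm. By (a) and Lemma \ref{lem:calc}(a),
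$$
\sigma(h_N)\leq\|R\xi\|^2=\inner{\xi,(1+f_N^2/N^2)^{-1}\xi}\leq\delta-N^{-2}\|h_N\xi\|^2 .
$$
Together with \eqref{eq:deficit}, this gives
$$
\|h_N\txi\|^2=\|h_N\xi\|^2\leq\sigma(f_N^3)+o(1).
$$
Along a free ultrafilter, let $\eta$ be the weak limit of $h_N\txi$ and $G$ the weak operator limit of $\Pi(h_N)$. Then (c) holds. By the Leibniz rule,
$$
\sigma(ah_N)=\inner{\xi,a\,\partial h_N\,\txi}+\inner{\xi,\partial a\,h_N\txi},
$$
and (b) follows in the limit, by \eqref{eq:eigen}.

For $a$ as in (d), $\re\sigma(ah_N)=\frac12\sigma\big(q(a)q(h_N)+q(h_N)q(a)\big)$. Each of the two products has $L\leq4\rho$, which proves (d).

In case (e), $\Pi(f_N)$ is a multiple of $S$, hence so is $\Pi(h_N)$. Thus $\Pi(h_N)=\frac12\sigma(h_N)S$ and $G=\frac\delta2S$. Moreover, by \eqref{eq:eigen} and the boundedness of $\|h_N\xi\|$,
$$
0=\sigma(h_N^2)=2\re\inner{h_N\xi,\partial h_N\,\txi}=2\inner{\xi,h_N\xi}+o(1).
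$$
Since $\inner{\xi,h_N\xi}=\inner{\txi,h_N\txi}$, we get $\inner{\txi,\eta}=0$.
\end{proof}

For two states $\varphi,\varphi'$ of $\A$, with GNS vectors $\Omega_\varphi,\Omega_{\varphi'}$, we use the lemma with $\Pi$ as in \S\ref{sec:basics} and
$$
S=|\Omega_{\varphi'}\rangle\langle\Omega_{\varphi'}|-|\Omega_\varphi\rangle\langle\Omega_\varphi|,\qquad\|S\|_1=2 .
$$
Then $\sigma=\varphi'-\varphi$ and $\delta=d(\varphi,\varphi')$. We also set
$$
\chi=\tfrac12(\varphi+\varphi'),\qquad\Omega=\tfrac1{\sqrt2}(\Omega_\varphi\oplus\Omega_{\varphi'}),\qquad J=(-1)\oplus1 ,
$$
so that
\begin{equation}\label{eq:Omega}
\chi(a)=\inner{\Omega,\Pi(a)\Omega},\qquad\inner{\Omega,J\Omega}=0,\qquad\tr(Sb)=2\inner{\Omega,bJ\Omega}\quad\forall\,b\in\Pi(\A)''.
\end{equation}

We say that a state $\psi$ \emph{carries} a hermitian functional $\sigma$ \emph{at speed} $\kappa$ if there are vectors $\zeta,w$ in a unital representation of $\B(\HH)$ such that
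$$
\psi-\inner{\zeta,\,\cdot\,\zeta}\geq0\ \text{ on }\bar\A,\qquad\|w\|\leq\kappa,\qquad\sigma(a)=\re\inner{\zeta,\partial a\,w}\quad\forall\,a=a^*\in\A .
$$

\begin{lemma}\label{lem:hub}
Let $\varphi,\varphi'$ be states of $\A$ with distance $\delta>0$ and spread $\rho<\infty$. There is a state $\tau$ that carries both $\tau-\varphi$ and $\tau-\varphi'$ at speed $\frac{15}4\sqrt{\delta\rho}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:flow} repeatedly, with the same $\Pi$ and $\rho$, starting from $S_0=S$. Given $S_k$, it provides $\sigma_k,\delta_k,\xi_k,\txi_k,\eta_k,G_k$. Define $\theta_k=\inner{\xi_k,\,\cdot\,\xi_k}$ and
$$
S_{k+1}=\tfrac12(S_kG_k+G_kS_k)-\delta_k|\Omega\rangle\langle\Omega| .
$$
By (b), $S_{k+1}$ has trace zero, and for $a=a^*$
\begin{equation}\label{eq:step}
\theta_k(a)-\delta_k\chi(a)=\sigma_{k+1}(a)-\re\inner{\xi_k,\partial a\,\eta_k}.
\end{equation}
As $\sigma_{k+1}(1)=0$, in computing $\delta_{k+1}$ we may assume $\|\Pi(a)\|\leq\rho/2$. So (d) gives $\delta_{k+1}\leq4\delta_k\rho+\delta_k\rho/2$, whence $\delta_k\leq(9\rho/2)^k\delta$.

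Put $c_k=\frac12(12\rho)^{-k-1}$ for $k\geq-1$. Then
\begin{equation}\label{eq:mass}
\sum_{k\geq0}c_k\delta_k\leq\frac\delta{24\rho}\sum_{k\geq0}\Big(\frac38\Big)^k=\frac\delta{15\rho}<1 .
\end{equation}
Hence $\tau=\chi+\sum_{k\geq0}c_k(\theta_k-\delta_k\chi)$ is a state, and it dominates the vector functional of $\zeta=\bigoplus_{k\geq0}\sqrt{c_k}\,\xi_k$. Since $\chi-\varphi=c_{-1}\sigma_0$, summing \eqref{eq:step} gives
$$
(\tau-\varphi)(a)=\sum_{k\geq0}\Big(c_{k-1}\sigma_k(a)-c_k\re\inner{\xi_k,\partial a\,\eta_k}\Big)=\re\inner{\zeta,\partial a\,w},
$$
where $w=\bigoplus_{k\geq0}\sqrt{c_k}\,(12\rho\,\txi_k-\eta_k)$. By (c) and \eqref{eq:mass},
$$
\|w\|^2\leq(12+\sqrt6)^2\rho^2\,\frac\delta{15\rho}<\Big(\frac{15}4\Big)^2\delta\rho .
$$
For $\tau-\varphi'$, change the sign of $\txi_0$ in $w$.
\end{proof}

\subsection{Proof of the main theorem}

We return to the product. The first lemma refines \cite[Cor.~11]{DM13}, and like that result it is proved by conjugating with the gradings.

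\begin{lemma}\label{lem:column}
For $a=a^*\in\A$ one has $\sum_i(\partial_ia)^2\leq L(a)^2$.
\end{lemma}

\begin{proof}
The operators $Y_i=\Gamma_i\,\partial_ia$ are self-adjoint, with $Y_i^2=(\partial_ia)^2$ and $(\sum_iY_i)^2\leq L(a)^2$. For $j<n$, $\gamma_j$ anticommutes with $Y_j$ and commutes with the other $Y_i$. Averaging the inequality under conjugation by the group generated by $\gamma_1,\dots,\gamma_{n-1}$ removes all terms $Y_iY_j$ with $i\neq j$.
\end{proof}

Below we apply tensor products of representations of the algebras $\B(\HH_i)$ or $\bar\A_i$ to the elements $\partial_ia$. Such a product extends to the spatial tensor product of these $C^*$-algebras. It is therefore contractive for the norm of $\B(\HH)$, and it preserves operator inequalities.

\begin{lemma}\label{lem:path}
For each $i$, let $\psi_{i,t}$, $t_0\leq t\leq t_1$, be a path of states of $\A_i$, given by a linear combination of finitely many fixed functionals with $C^1$ coefficients. Suppose that for $t_0<t<t_1$ the state $\psi_{i,t}$ carries the derivative $\dot\psi_{i,t}$ at speed $\kappa_i$. Then $\psi_t=\bigotimes_i\psi_{i,t}$ satisfies
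$$
d(\psi_{t_0},\psi_{t_1})\leq(t_1-t_0)\Big(\sum\nolimits_i\kappa_i^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Fix $t$, and let $\zeta_i,w_i$ be as in the definition. Extend $\psi_{i,t}-\inner{\zeta_i,\,\cdot\,\zeta_i}$ to a positive functional on $\B(\HH_i)$, and add its GNS vector to $\zeta_i$ as a direct summand. We may thus assume that $\zeta_i$ is a unit vector representing $\psi_{i,t}$. By linearity,
$$
\dot\psi_{i,t}(b)=\tfrac12\inner{\zeta_i,\partial b\,w_i}+\tfrac12\inner{w_i,\partial b\,\zeta_i}\qquad\forall\,b\in\A_i .
$$
Let $\zeta=\bigotimes\zeta_i$, and let $w^{(i)}$ be obtained from $\zeta$ by replacing $\zeta_i$ with $w_i$. For $a=a^*\in\A$, Lemma \ref{lem:column} gives
$$
\frac{\de}{\de t}\psi_t(a)=\sum_i\re\inner{\partial_ia\,\zeta,w^{(i)}}
\leq\Big(\sum_i\|\partial_ia\,\zeta\|^2\Big)^{1/2}\Big(\sum_i\kappa_i^2\Big)^{1/2}
\leq L(a)\Big(\sum_i\kappa_i^2\Big)^{1/2}.
$$
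Integrating over $t$ proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm}, point (i).}
Changing $\varphi_i$ into $\varphi_i'$ in a product state, with the other factors fixed, costs at most $d_i$. This is the argument of \cite[Lemma 9]{DM13}: applying the other states to $a=a^*\in\A$ yields a self-adjoint $b\in\A_i$ with $L(b)\leq\|\partial_ia\|\leq L(a)$. We do this for each $i\in I$.

It remains to move the other factors. Those with $d_i=0$ have $\varphi_i=\varphi'_i$, and we keep them constant, as we do the factors in $I$. For the rest we may assume $\rho_i<\infty$. Let $\tau_i$ be given by Lemma \ref{lem:hub}, and let
$$
\psi_{i,t}=(1-t^2)\varphi_i+t^2\tau_i,\qquad0\leq t\leq1 .
$$
If $\zeta,w$ are the vectors for $\tau_i-\varphi_i$, then $t\zeta$ and $2w$ show that $\psi_{i,t}$ carries $\dot\psi_{i,t}=2t(\tau_i-\varphi_i)$ at speed $\frac{15}2\sqrt{d_i\rho_i}$. By Lemma \ref{lem:path}, replacing all these $\varphi_i$ by $\tau_i$ costs at most $\frac{15}2(\sum_{i\notin I}d_i\rho_i)^{1/2}$. The same holds for the $\varphi_i'$, and the triangle inequality concludes the proof.
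\qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm}, point (ii).}
By (i) we may assume $d_1,d_2>0$. Apply Lemma \ref{lem:flow} to each pair $\varphi_i,\varphi_i'$, and define the functionals
$$
\sigma_i=\varphi_i'-\varphi_i,\qquad\theta_i(b)=\inner{\xi_i,b\xi_i},\qquad\mu_i(b)=\inner{\xi_i,\partial b\,\eta_i},\qquad\nu_i(b)=2\inner{\Omega_i,\Pi_i(b)G_iJ_i\Omega_i}.
$$
By (b) and \eqref{eq:Omega}, $\nu_i=\theta_i+\mu_i$. Since $\varphi'-\varphi=\sigma_1\otimes\chi_2+\chi_1\otimes\sigma_2$, for any $s,t\geq0$ we have
\begin{align*}
\varphi'-\varphi={}&\big[\sigma_1\otimes(\chi_2-s\nu_2)+t\,\mu_1\otimes\sigma_2\big]
+\big[(\chi_1-t\nu_1)\otimes\sigma_2+s\,\sigma_1\otimes\mu_2\big]\\
&+\big[s\,\sigma_1\otimes\theta_2+t\,\theta_1\otimes\sigma_2\big].
\end{align*}
On $a=a^*\in\A$, the first two brackets equal $\inner{\xi_1\otimes\Omega_2,\partial_1a\,w_1}$ and $\inner{\Omega_1\otimes\xi_2,\partial_2a\,w_2}$, where
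\begin{align*}
w_1&=\txi_1\otimes(1-2sG_2J_2)\Omega_2+2t\,\eta_1\otimes J_2\Omega_2,\\
w_2&=(1-2tG_1J_1)\Omega_1\otimes\txi_2+2s\,J_1\Omega_1\otimes\eta_2 .
\end{align*}
The third bracket equals
$$
s\inner{\partial_1a\,(\xi_1\otimes\xi_2),\txi_1\otimes\xi_2}+t\inner{\partial_2a\,(\xi_1\otimes\xi_2),\xi_1\otimes\txi_2}.
$$
By Lemma \ref{lem:column} and the Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{eq:two}
d\leq\sqrt{d_1}\,\|w_1\|+\sqrt{d_2}\,\|w_2\|+d_1d_2\sqrt{s^2+t^2}.
\end{equation}

Take $t=s$, and write $w_1=\txi_1\otimes\Omega_2+v$. Since $2\inner{\Omega_2,G_2J_2\Omega_2}=d_2$ and $\inner{\Omega_2,J_2\Omega_2}=0$, we have $\inner{\txi_1\otimes\Omega_2,v}=-sd_1d_2$. By (c), $\|v\|\leq s\rho\sqrt{d_1}+s\rho^{3/2}\leq2s\rho^{3/2}$. Hence
$$
\sqrt{d_1}\,\|w_1\|\leq\tfrac12\big(d_1+\|w_1\|^2\big)\leq d_1-sd_1d_2+2s^2\rho^3,
$$
and likewise for $w_2$. So \eqref{eq:two} becomes
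$$
d\leq d_1+d_2-(2-\sqrt2)\,sd_1d_2+4s^2\rho^3 .
$$
Choose $s=(2-\sqrt2)d_1d_2/(8\rho^3)$, and note that $(2-\sqrt2)^2/16>1/47$.
\qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm}, point (iii).}
We may assume that all $d_i$ are finite. Whenever $d_i>0$, Lemma \ref{lem:flow} with $\rho=\rho_i=d_i$ gives
\begin{equation}\label{eq:chardata}
G_i=\tfrac12d_iJ_i,\qquad\|\eta_i\|^2\leq\tfrac14d_i^3,\qquad\inner{\txi_i,\eta_i}=0 .
\end{equation}

Let first $n=2$. By (i) we may assume $d_1,d_2>0$. In \eqref{eq:two} take $s=r/d_2$ and $t=r/d_1$, with $r\geq0$. Then
$$
w_1=(1-r)\,\txi_1\otimes\Omega_2+(2r/d_1)\,\eta_1\otimes J_2\Omega_2
$$
is an orthogonal sum, so $\|w_1\|^2\leq d_1((1-r)^2+r^2)$, and likewise for $w_2$. Therefore
$$
d\leq(d_1+d_2)\sqrt{(1-r)^2+r^2}+r\sqrt{d_1^2+d_2^2}\leq\Big(\sqrt{2(1-r)^2+2r^2}+r\Big)\sqrt{d_1^2+d_2^2}.
$$
For $r=(3-\sqrt3)/6$ the constant is $(1+\sqrt3)/2$.

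Now let $n$ be arbitrary. Factors with $d_i=0$ are kept constant. For the others, with $\sigma_i$ and $\theta_i$ as above, Lemma \ref{lem:flow}(b) reads $\inner{\xi_i,\partial b\,\eta_i}=d_i\chi_i(b)-\theta_i(b)$. For a curve $(m,p)$ in the triangle $0\leq p\leq1-2|m|$, consider the states
$$
\psi_i=(1-p)\chi_i+m\sigma_i+p\,\theta_i/d_i .
$$
They equal $\varphi_i$ at $(-\frac12,0)$ and $\varphi_i'$ at $(\frac12,0)$. Moreover
$$
\dot\psi_i(b)=\inner{\xi_i,\partial b\,(\dot m\,\txi_i-\dot p\,\eta_i/d_i)} .
$$
Where $p>0$, take $\zeta=\sqrt{p/d_i}\,\xi_i$ and $w=\sqrt{d_i/p}\,(\dot m\,\txi_i-\dot p\,\eta_i/d_i)$. By \eqref{eq:chardata}, $\psi_i$ carries $\dot\psi_i$ at speed $d_iV$, where
$$
V^2=(\dot m^2+\dot p^2/4)/p .
$$

Minimizing $\int V$ is the brachistochrone problem with an obstacle, so we use a cycloid joined to two segments. Let $c=1/(4+\pi)$, and follow in turn
\begin{align*}
(m,p)&=\big(-\tfrac12+ct^2,\ 2ct^2\big),&&0\leq t\leq1,\\
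(m,p)&=\big(c(t+\sin t),\ 2c(1+\cos t)\big),&&-\tfrac\pi2\leq t\leq\tfrac\pi2,
\end{align*}
and the mirror image of the first piece, traversed backwards. The pieces join up because $c(2+\pi/2)=\frac12$. The second one lies in the triangle because $t+\sin t+1+\cos t$ increases to $2+\pi/2$ on $[0,\pi/2]$. We have $V=2\sqrt c$ on the two segments and $V=\sqrt c$ on the cycloid. Applying Lemma \ref{lem:path} to each piece gives
$$
d\leq(4+\pi)\sqrt c\,\Big(\sum\nolimits_id_i^2\Big)^{1/2}=\sqrt{4+\pi}\,\Big(\sum\nolimits_id_i^2\Big)^{1/2},
$$
as claimed.
\qed

\section{A product of three-point spaces}\label{sec:three}

The constants in Theorem \ref{thm}(iii) cannot be replaced by $1$. Let $\A_1=\A_2=\C^3$ be the algebra of functions on three points $x,z,y$, in this order. It acts diagonally on $\C^3$, and we take
$$
D_1=D_2=\begin{pmatrix}0&1/\sqrt8&0\\1/\sqrt8&0&1\\0&1&0\end{pmatrix},\qquad\gamma_1=\gamma_2=\operatorname{diag}(1,-1,1).
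$$
These triples are unital, even and commutative.

\begin{prop}\label{prop:three}
For the characters $\varphi=\delta_x\otimes\delta_x$ and $\varphi'=\delta_y\otimes\delta_y$ one has $d_1=d_2=3$ and
$$
d\geq\frac92=\frac3{\sqrt8}\sqrt{d_1^2+d_2^2}.
$$
\end{prop}

\begin{proof}
A real function $b$ on the three points has $L(b)^2=(b_z-b_x)^2/8+(b_y-b_z)^2$. By the Cauchy--Schwarz inequality, $d_i=\sqrt{8+1}=3$. On the product consider the function $a$ with the table of values
$$
\begin{array}{c|ccc}&x&z&y\\\hline x&0&2&2\\z&2&4&4\\y&2&4&9/2\end{array}
$$
The matrix $\partial a$ has two diagonal blocks, one on the square $\{x,z\}^2$ and one on the path
$$
(x,y),\ (z,y),\ (y,y),\ (y,z),\ (y,x).
$$
The first block is $(U\otimes1+\gamma_1\otimes U)/\sqrt2$, where $U=\ii(E_{xz}-E_{zx})$ anticommutes with $\gamma_1$. Its square is the identity.

The second block is tridiagonal with zero diagonal, and its off-diagonal entries have moduli $\frac1{\sqrt2},\frac12,\frac12,\frac1{\sqrt2}$. It exchanges the even and odd vertices of the path. Its squared norm is therefore the norm of its square restricted to the vertices $(z,y),(y,z)$. Up to a change of phases this restriction is $\frac14\big(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\big)$, which has norm $1$.

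Thus $L(a)=1$, while $\varphi'(a)-\varphi(a)=9/2$.
\end{proof}

\section{Conclusion}

Let $K_n$ be the least constant such that $d\leq K_n(\sum_id_i^2)^{1/2}$ in every product of $n$ spectral triples, for a given class of product states. For all product states, and also for pure ones, $K_n=\sqrt n$ by Cor.~\ref{cor:pure}. For characters, Theorem \ref{thm} and Prop.~\ref{prop:three} (with one-point factors added when $n>2$) give
$$
1.06<K_2<1.37,\qquad 1.06<K_n<2.68\quad\text{for all }n\geq2 .
$$
In the unital case, then, the distance between characters of a product is equivalent to the Pythagorean one, uniformly in the triples and in their number.

The spread accounts for the difference between the two situations. In terms of the $d_i$ and $\rho_i$, Prop.~\ref{prop:matrix} and Cor.~\ref{cor:M} show that the best upper bound is, up to an absolute constant, the Euclidean transport cost \eqref{eq:M}. That constant is larger than $1$, by Prop.~\ref{prop:three}. Its exact value, and the exact values of $K_2$ and $\sup_nK_n$ for characters, remain open.

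\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BB00} J.-D.~Benamou and Y.~Brenier, \emph{A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math. 84 (2000), 375--393.

\bibitem{CM14} E.~A.~Carlen and J.~Maas, \emph{An analog of the 2-Wasserstein metric in non-commutative probability under which the fermionic Fokker--Planck equation is gradient flow for the entropy}, Commun. Math. Phys. 331 (2014), 887--926.

\bibitem{Con89} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem{DA16} F.~D'Andrea, \emph{Pythagoras theorem in noncommutative geometry}, arXiv:1507.08773.

\bibitem{DM13} F.~D'Andrea and P.~Martinetti, \emph{On Pythagoras theorem for products of spectral triples}, Lett. Math. Phys. 103 (2013), 469--492; arXiv:1203.3184.

\bibitem{DM21} F.~D'Andrea and P.~Martinetti, \emph{A dual formula for the spectral distance in noncommutative geometry}, arXiv:1807.06935.

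\bibitem{JS89} W.~B.~Johnson and G.~Schechtman, \emph{Sums of independent random variables in rearrangement invariant function spaces}, Ann. Probab. 17 (1989), 789--808.

\bibitem{Kaa23} J.~Kaad, \emph{External products of spectral metric spaces}, arXiv:2304.03979.

\bibitem{Mar18} P.~Martinetti, \emph{Connes distance and optimal transport}, arXiv:1803.07538.

\bibitem{MT13} P.~Martinetti and L.~Tomassini, \emph{Noncommutative geometry of the Moyal plane: translation isometries, Connes' distance on coherent states, Pythagoras equality}, Commun. Math. Phys. 323 (2013), 107--141; arXiv:1110.6164.

\bibitem{MW02} P.~Martinetti and R.~Wulkenhaar, \emph{Discrete Kaluza--Klein from scalar fluctuations in noncommutative geometry}, J. Math. Phys. 43 (2002), 182--204; arXiv:hep-th/0104108.

\bibitem{Wir21} M.~Wirth, \emph{A dual formula for the noncommutative transport distance}, arXiv:2104.11923.

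\end{thebibliography}

\end{document}
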